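\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\E}{\mathrm{E}}
\allowdisplaybreaks

\title{DoF Region of Two-hop MIMO Relay Networks with Local CSIR\\ using Aligned Images: A Square-Root Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aligned Images bounds are developed to find the Degrees of Freedom (DoF) of fast fading relay networks with local channel state information at the receivers (CSIR), where each node knows only its own incoming channel. First, the DoF region is characterized for the uplink of a cloud radio access network, with any number of users and relays, arbitrary antenna numbers and arbitrary fronthaul capacities. The result is then extended to a wireless second hop. The cut-set bound, which is tight when the destination knows every channel, turns out to be loose by an unbounded factor. If a $K$-antenna source reaches a $K$-antenna destination through $K$ single-antenna relays, the DoF value is not $K$ but lies between $\sqrt K-1/4$ and $\sqrt K$. It is $4/3$ for $K=2$. The converse allows arbitrary codebooks and arbitrary relay mappings, and shows that a relay cannot forward what it cannot decode without also paying for channel coefficients. An optimal scheme schedules a limited number of streams and lets each relay row-reduce and quantize its observation, one symbol at a time.
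\end{abstract}

\section{Introduction}
A central result on Gaussian relay networks is that the cut-set bound can be achieved to within a constant gap when all messages go to one destination \cite{ADT,NNC}. Relays do not have to decode. They quantize what they hear, and the destination solves the resulting system of equations. This principle extends to fast fading \cite{Kolte}, and it underlies the theory of distributed MIMO receivers and of the uplink of cloud radio access networks (C-RAN) \cite{SSS,Zhou,Aguerri}. It does, however, require the destination to know the coefficients of those equations, that is, the channels of links that it does not observe. A relay can measure its incoming channel, but the measurement reaches the destination only over the same limited links that carry the data. The precision needed grows with the signal-to-noise ratio. Under fast fading this overhead is therefore of the same order as the data, and it is unclear how much of the cut-set bound survives.

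The question has been approached mainly through achievable schemes. Kang et al.\ \cite{Kang} design joint compression of signals and channel estimates for the fronthaul. The information bottleneck problem with fading known only to the relay is studied for one relay in \cite{Caire,Xu1}, and for two relays in \cite{Xu2,Song}. The outer bounds available for these settings are, to our knowledge, cut-set bounds or bounds that reveal the channels to the destination. They cannot tell whether the overhead is necessary. Sebastian and Diggavi \cite{Sebastian} go beyond the cut-set bound for a two-relay diamond network, but in a noncoherent model with a single-antenna source, where no node is given any channel realization. With local CSIR the DoF appear to be unknown even for a two-antenna source and two single-antenna relays. A converse is difficult because a relay that knows its channel and the codebooks has many options. It may decode part of the messages, compute a function of them \cite{CF}, or combine many channel uses so that the coefficients it would have to report become cheaper.

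Our starting point is the work of Wang and Jafar \cite{WJ} on multi-hop interference channels with finite precision channel state information at the transmitters (CSIT). They bring the Aligned Images bounds of Davoodi and Jafar \cite{DJ,DJsum} to relay networks by treating one hop at a time. The inputs of that hop are partitioned into power levels, and the bounded density of its channel coefficients limits the entropies of the parts, whatever mappings the relays use. Their model gives each node the exact channels of all earlier hops, and their schemes rely on this knowledge. We remove that assumption and turn the same method toward the uncertainty of the \emph{destination}.

Theorem \ref{thm:wired} in Section \ref{sec:wired} gives the DoF region when the second hop consists of wired links, and Theorem \ref{thm:wireless} in Section \ref{sec:wireless} gives it when the second hop is wireless. Both hold for all antenna numbers. The answer has a simple form: when $t$ streams are active, a relay with $A$ antennas must spend $1+(t-A)^+$ DoF for each DoF that it delivers. With single-antenna relays, $t$ streams thus cost $t^2$. This is the square-root law of Section \ref{sec:sqrt}, which also bounds layered networks of any depth.

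The converse has two new ingredients. The partition into power levels is selected by the code itself, so that the $k^{th}$ part behaves like a signal with between $k-1$ and $k$ streams. Then several input sequences that align at a relay are considered at once, and are shown to be almost independent on the parts with enough streams. Whatever the relay says about one of them it must also say, separately, about the others. Some familiar ideas enter here. Improving on the cut-set bound through the entropy of a relay's message given the input goes back to Zhang \cite{Zhang}; see also \cite{WBO}. Conditionally independent copies are used as in \cite{ZY}, and the count they produce is an entropic relative of the incidence bound of \cite{KST}. The partition resembles the principal partition of a polymatroid \cite{Fuji}.

Section \ref{sec:model} describes the model and Section \ref{sec:res} states the results. The converse proofs are in Section \ref{sec:conv} and the achievability proofs in Section \ref{sec:ach}. Section \ref{sec:con} concludes.

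\textit{Notation:} Logarithms are to base $2$, $(x)^+=\max(x,0)$ and $\log^+x=(\log x)^+$. The set $\{i,\dots,j\}$ is written $[i:j]$, and is empty if $i>j$. A signal without a time index denotes the whole block of $N$ channel uses. The floor $\lfloor\cdot\rfloor$ rounds down the real and imaginary parts of every entry. The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices.

\section{System Model: Two-hop MIMO Relay Network with Local CSIR}\label{sec:model}
There are $U$ users, $K$ relays and one destination. User $u$ has $M_u$ antennas and a message $W_u$, uniform on $[1:\lceil2^{NR_u}\rceil]$, which it maps to a codeword $X_u$. The messages are independent, and the destination wants all of them. Put $W=(W_1,\dots,W_U)$ and $M=\sum_uM_u$, and let $X(n)\in\mathbb C^M$ collect the symbols of all users at time $n\in[1:N]$. Relay $j$ has $A_j$ receive antennas and observes
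\begin{equation}
Y_j(n)=\sqrt P\,G_j(n)X(n)+Z_j(n),\qquad G_j(n)\in\mathbb C^{A_j\times M}.\label{eq:hop1}
\end{equation}
It knows $G_j$, so its total observation is $L_j=(G_j,Y_j)$. We consider two kinds of second hop.
\begin{itemize}
\item \emph{Wired.} Relay $j$ sends an index $T_j\in[1:\lfloor P^{Nc_j}\rfloor]$ over a noiseless link, where $c_j\ge0$ is the fronthaul capacity in DoF. The destination decodes from $T=(T_1,\dots,T_K)$.
\item \emph{Wireless.} Relay $j$ is full-duplex and sends $X'_j(n)$ from $B_j$ antennas. With $X'(n)$ collecting these symbols, the destination observes on its $B_0$ antennas
\begin{equation}
Y_0(n)=\sqrt P\,G_0(n)X'(n)+Z_0(n),\label{eq:hop2}
\end{equation}
and decodes from $L_0=(G_0,Y_0)$.
\end{itemize}
The output of relay $j$ is an arbitrary function of $L_j$. In the converse it may depend on the entire block. Each transmit antenna has unit average power, and the noise terms are i.i.d.\ $\mathcal{CN}(0,1)$.

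All channel coefficients are independent of each other, of the messages and of the noise, and their laws do not depend on $n$ or $P$. Following the bounded density assumption of \cite{DJ,WJ}, each coefficient has a probability density on $\mathbb C$ that is at most $f$. We also assume that its second moment is at most $\Delta$. These laws are known everywhere, but \emph{the realization of $G_j$ is known only to node $j$}. Rayleigh and Rician fading are included. So is the case in which each coefficient is a publicly known value plus a small perturbation of fixed size, which models a destination that knows the remote channels to finite precision.

The capacity region $\mathcal C(P)$ is defined in the usual way, with vanishing average error probability. The DoF region is
\begin{equation}
\mathcal D=\Big\{(d_1,\dots,d_U):\ \exists\,(R_u(P))_u\in\mathcal C(P)\text{ with } d_u=\lim_{P\to\infty}\frac{R_u(P)}{\log P}\ \ \forall u\Big\},
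\end{equation}
and the sum-DoF value is $\mathcal D_\Sigma=\max_{d\in\mathcal D}\sum_ud_u$.

\section{Results}\label{sec:res}
Both theorems are stated in terms of schedules.

\begin{definition}[Schedule, Load]
A schedule is a pair of integer vectors $(m,a)$ with $m_u\in[0:M_u]$, $a_j\in[0:A_j]$ and $\sum_um_u=\sum_ja_j$. With $t$ denoting this common sum, its load on relay $j$ is
\begin{equation}
\ell_j=a_j\big(1+(t-A_j)^+\big).
\end{equation}
Let $\mathcal P(c_0;c_1,\dots,c_K)$ be the set of all $d\in\mathbb R_+^U$ for which some probability distribution on schedules satisfies
\begin{equation}
d_u\le\E\, m_u\ \ \forall u,\qquad \E\,\ell_j\le c_j\ \ \forall j,\qquad \sum_j\E\,\ell_j\le c_0.
\end{equation}
\end{definition}
Here user $u$ sends $m_u$ streams and relay $j$ forwards $a_j$ equations. There are finitely many schedules, so $\mathcal P$ is a polytope given by an explicit linear program.

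\subsection{DoF Region with a Wired Second Hop}\label{sec:wired}
\begin{theorem}\label{thm:wired}
With local CSIR and fronthaul capacities $c_1,\dots,c_K$, the DoF region is
\begin{equation}
\mathcal D=\mathcal P\Big(\sum_jc_j;\ c_1,\dots,c_K\Big).
\end{equation}
\end{theorem}
The converse is proved in Section \ref{sec:conv1}. Its idea is easiest to see with $M=2$, a single-antenna relay, and an input that is uniform on a bounded part of $\mathbb C^2$. The relay learns a random line through the input. Two points drawn independently from that line look like two independent inputs, because any two points lie on some line. A message that carries one bit about the input therefore carries one bit about each of the two points, and must be two bits long. The work lies in extending this picture to codebooks, which may have a different structure at each time and each power level.

Achievability is proved in Section \ref{sec:ach1}. A relay uses its $A_j$ antennas to eliminate up to $A_j-1$ streams from an equation and to normalize one more coefficient. It then sends the value of the equation and the remaining $(t-A_j)^+$ coefficients. The relays never use the users' codebooks, so decoding or computing at the relays brings no DoF gain.

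\subsection{DoF Region with a Wireless Second Hop}\label{sec:wireless}
\begin{theorem}\label{thm:wireless}
With local CSIR and a wireless second hop, the DoF region is
\begin{equation}
\mathcal D=\mathcal P(B_0;\ B_1,\dots,B_K).
\end{equation}
\end{theorem}
Thus it is optimal to operate the second hop as a multiple access channel for independent bit streams. This is not immediate from Theorem \ref{thm:wired}, since the relay signals are correlated and are combined over the air. The converse, in Section \ref{sec:conv2}, applies the Aligned Images argument a second time, now to the second hop. Achievability is in Section \ref{sec:ach2}.

\subsection{Identical Relays: The Square-Root Law}\label{sec:sqrt}
Let $\psi_A$ be the function on $\mathbb R_+$ that equals $t(1+(t-A)^+)$ at every integer $t$ and is linear in between. The inverse of $\psi_1$ is
\begin{equation}
\varphi(C)=\frac{C+k(k+1)}{2k+1},\quad k=\lfloor\sqrt C\rfloor,\qquad\text{and}\qquad \sqrt C-\tfrac14\le\varphi(C)\le\sqrt C.
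\end{equation}

\begin{corollary}\label{cor:sym}
Suppose $A_j=A$ for all relays. In the wired case let $c_j=c$ and $C=Kc$. In the wireless case let $B_j=B$ for $j\in[1:K]$ and $C=\min(KB,B_0)$. Then
\begin{equation}
\mathcal D=\Big\{d\in\mathbb R_+^U:\ d_u\le M_u\ \forall u,\quad \sum_ud_u\le KA,\quad\psi_A\Big(\sum_ud_u\Big)\le C\Big\}.
\end{equation}
In particular, for $A=1$ we have $\mathcal D_\Sigma=\min\big(M,K,\varphi(C)\big)$.
\end{corollary}

\begin{corollary}\label{cor:deep}
Consider a layered network with any number of hops and independent randomness in different hops. Suppose one relay layer consists of $K$ single-antenna nodes, and the hops that enter and leave it follow the model of Section \ref{sec:model}, with local CSIR. Then the sum-DoF value across this layer is at most $\varphi(K)\le\sqrt K$.
\end{corollary}
Both corollaries are proved in Appendix B.

\subsection{Comparisons}
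Take $M=K$ transmit antennas and $K$ single-antenna relays, with either $c_j=1$ or a $K$-antenna destination. Three benchmarks help to interpret the result.
\begin{itemize}
\item \textbf{Global CSIR at the destination.} The cut-set value $K$ is achievable \cite{ADT,SSS}. No outer bound that reveals the channels to the destination can be smaller.
\item \textbf{Decode-and-forward.} If the channels are identically distributed, then whatever one relay decodes is decodable at every relay. This gives $1$ DoF.
\item \textbf{Forwarding signals and channels with all streams active.} Each relay has $K$ numbers to send per channel use. It can keep up for a fraction $1/K$ of the time, which again gives $1$ DoF.
\end{itemize}
\begin{center}
\begin{tabular}{lcccccc}
\toprule
$K$ & $2$ & $3$ & $4$ & $5$ & $9$ & $100$\\
\midrule
Cut-set bound & $2$ & $3$ & $4$ & $5$ & $9$ & $100$\\
Sum-DoF with local CSIR & $4/3$ & $5/3$ & $2$ & $11/5$ & $3$ & $10$\\
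\bottomrule
\end{tabular}
\end{center}
By Corollary \ref{cor:sym}, a common fronthaul capacity $c$ restores the value $K$ only if $c\ge K$. At that point each relay can describe its whole normalized channel vector along with its received symbol.

\section{Converse Proofs}\label{sec:conv}
We fix $\epsilon\in(0,1)$, which is sent to zero only in the last step, and take $P\ge16$. We write $a\lesssim b$ if $a\le b+\kappa N\log\log P$, where $\kappa$ depends only on the numbers of nodes and antennas and on $f,\Delta,\epsilon$. It does not depend on $P$, $N$ or the code. The same convention applies to constants in $O(\cdot)$. For each $P$ we take $N$ so large that the Fano term is at most $N$.

\subsection{Definitions}
The following is a dyadic form of the power level notation of \cite{DJsum,WJ}. We allow the level to vary with time and to be random.

\begin{definition}[Cut]
Let $\Lambda=\lfloor\frac12\log P\rfloor$. A cut is a vector $s\in[0:\Lambda]^N$, and its height is $|s|=2\sum_ns(n)$. The part of $X$ above the cut is
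\begin{equation}
[X]_s=\Big(\big\lfloor2^{\Lambda-s(n)}X(n)\big\rfloor\Big)_{n\in[1:N]}.
\end{equation}
\end{definition}
Thus $[X]_0$ describes $X$ down to the noise floor, while the highest cut leaves only $\lfloor X\rfloor$. Inequalities between cuts are entrywise. We use four elementary facts.
\begin{enumerate}
\item[(F1)] Every random cut has $H(s)\le N\log(\Lambda+1)\lesssim0$.
\item[(F2)] For given cuts $r\le s$, $[X]_r$ determines $[X]_s$. Given $[X]_s$, the part of $[X]_r$ that belongs to any $m$ antennas takes at most $2^{m(|s|-|r|)}$ values.
\item[(F3)] $H(\lfloor X\rfloor)=O(N)$, since by the power constraint these integers have bounded average second moment.
\item[(F4)] Let $C$ be discrete, let $r$ be a random cut jointly distributed with $(C,X)$, and let $\theta\ge0$. Then $r$ can be replaced by a function of $(C,X)$ without increasing $H(r,[X]_r\mid C)+\theta\,\E|r|$. A constraint $r\le s$, with $s$ determined by $C$, is preserved.
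\end{enumerate}
For (F4), write $r$ as a function of $(C,X,\omega)$ with $\omega$ independent of $(C,X)$. Conditioning on $\omega$ cannot increase the entropy, and some value of $\omega$ is no worse than the average.

\subsection{Lemmas}
The first two lemmas concern any link $Y(n)=\sqrt PG(n)X(n)+Z(n)$ of the kind in Section \ref{sec:model}, with $M$ inputs, $A$ outputs and observation $L=(G,Y)$. They will be used for both hops.

\begin{lemma}[Residual Bound]\label{lem:res}
Let $(C,X)$ be independent of $(G,Z)$, and suppose that $C$ determines a cut $s$ and $[X]_s$. Then $I(X;L\mid C)\lesssim A\,\E|s|$.
\end{lemma}
\begin{proof}
From $C$ we can form $\hat X(n)$ with $\|X(n)-\hat X(n)\|^2\le2M4^{s(n)-\Lambda}$. Since $P<4^{\Lambda+1}$, the vector $2^{-s(n)}\big(Y(n)-\sqrt PG(n)\hat X(n)\big)$ has second moment at most $A+8AM^2\Delta$. The Gaussian maximum entropy bound gives $h(Y\mid G,C)\le A\,\E|s|+O(N)$. Finally, $I(X;L\mid C)=h(Y\mid G,C)-h(Z)$.
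\end{proof}

The Aligned Images argument of \cite{DJ} rests on the fact that two distant inputs have the same image for only a small set of channels. The next lemma expresses this for several inputs at once.

\begin{lemma}[Aligned Images Bound for Several Inputs]\label{lem:ai}
Let $p\le M$. Suppose that each of $(X^{(0)},L),\dots,(X^{(p)},L)$ has the same law as $(X,L)$, and that $(C,X^{(0)})$ is independent of $G$. Let $\rho_l(n)$ be the distance from $X^{(l)}(n)$ to the complex affine span of $X^{(0)}(n),\dots,X^{(l-1)}(n)$. Then
\begin{equation}
I\big(X^{(1)},\dots,X^{(p)};G\mid C,X^{(0)}\big)\gtrsim A\sum_{l=1}^p\sum_{n=1}^N\E\log^+\big(P\rho_l(n)^2\big).\label{eq:ai}
\end{equation}
\end{lemma}
\begin{proof}
Each $Z^{(l)}(n)=Y(n)-\sqrt PG(n)X^{(l)}(n)$ is a standard Gaussian vector. Fix $n$ and put $v_l=\sqrt P\,\big(X^{(l)}(n)-X^{(0)}(n)\big)$. Then $G(n)v_l=Z^{(0)}(n)-Z^{(l)}(n)$ has second moment at most $4A$.

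Let $\mathcal I=\{l:P\rho_l(n)^2>1\}$. Form an $M\times M$ matrix $\Theta$ whose columns are the $v_l$, $l\in\mathcal I$, followed by an orthonormal basis of their orthogonal complement. It is a function of $X^{(0)},\dots,X^{(p)}$. The distance of $v_l$ from the span of any of the earlier vectors is at least $\sqrt P\rho_l(n)$. Hence
\begin{equation}
\log|\det\Theta|^2\ge\sum_l\log^+\big(P\rho_l(n)^2\big),\qquad \E\|G(n)\Theta\|^2\le4Ap+AM\Delta.
\end{equation}
Changing variables in each of the $A$ rows, and using the maximum entropy bound,
\begin{align}
h\big(G(n)\mid X^{(0)},\dots,X^{(p)}\big)&=h\big(G(n)\Theta\mid X^{(0)},\dots,X^{(p)}\big)-A\,\E\log|\det\Theta|^2\notag\\
&\le O(1)-A\sum_l\E\log^+\big(P\rho_l(n)^2\big).
\end{align}
Summing over $n$ bounds $h(G\mid C,X^{(0)},\dots,X^{(p)})$ from above. On the other hand, bounded density gives $h(G\mid C,X^{(0)})=h(G)\ge-NAM\log f$. Subtracting yields \eqref{eq:ai}.
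\end{proof}

From here until Section \ref{sec:conv2}, $X$ is the input of the first hop. It is a function of $W$, so it takes finitely many values. We now partition it. Let $s_0\equiv\Lambda$ and $s_M\equiv0$, and for cuts $s_0\ge s_1\ge\dots\ge s_M$ write
\begin{equation}
V_k=\big(s_1,\dots,s_k,[X]_{s_k}\big),\qquad\sigma_k=\E|s_k|.
\end{equation}
For $k=1,\dots,M-1$ in turn, choose $s_k$ among all functions of $X$ with $s_k\le s_{k-1}$ so as to
\begin{equation}
\text{minimize}\quad H(V_k)+(k+\epsilon)\sigma_k.\label{eq:min}
\end{equation}
Each $V_k$ is a function of $X$, and $V_{k-1}$ is a function of $V_k$. The next lemma says that below the $k^{th}$ cut the input carries more than $k$ streams.

\begin{lemma}[Partition]\label{lem:part}
For $k\in[1:M-1]$ and every random cut $r\le s_k$, however it is correlated with $X$,
\begin{equation}
H(r,[X]_r\mid V_k)\ge(k+\epsilon)\big(\sigma_k-\E|r|\big).\label{eq:dense}
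\end{equation}
Moreover, for $k\in[1:M]$,
\begin{equation}
(k-1)(\sigma_{k-1}-\sigma_k)\le H(V_k\mid V_{k-1})\le(k+\epsilon)(\sigma_{k-1}-\sigma_k).\label{eq:slope}
\end{equation}
\end{lemma}
\begin{proof}
By (F4) we may assume that $r$ is a function of $X$. It is then a candidate in \eqref{eq:min}, so
\begin{align}
H(V_k)+(k+\epsilon)\sigma_k&\le H(s_1,\dots,s_{k-1},r,[X]_r)+(k+\epsilon)\E|r|\notag\\
&\le H(V_k)+H(r,[X]_r\mid V_k)+(k+\epsilon)\E|r|,
\end{align}
which is \eqref{eq:dense}. The left inequality in \eqref{eq:slope} is trivial for $k=1$. For $k>1$ it follows from \eqref{eq:dense} at index $k-1$ with $r=s_k$. For $k<M$ the right inequality compares $s_k$ with the candidate $s_{k-1}$ in \eqref{eq:min}. For $k=M$ it follows from (F2).
\end{proof}

We come to the main lemma. The side variable $S$ in its statement is needed only for Theorem \ref{thm:wireless}.

\begin{lemma}[Cost of Forwarding]\label{lem:cost}
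Let $L$ be the observation of a relay with $A$ antennas. Let $S$ be any discrete random variable with $H(S)\lesssim0$, put $\tilde L=(L,S)$, and let $Q$ be a discrete function of $\tilde L$. Then
\begin{align}
H(Q\mid X)&\gtrsim\sum_{k=A}^{M-1}I(X;Q\mid V_k),\label{eq:cost}\\
I(X;\tilde L\mid V_k)&\gtrsim A\sigma_k,\qquad k\in[A:M].\label{eq:full}
\end{align}
\end{lemma}
\begin{proof}
Since $\sigma_M=0$, we may assume $A<M$, and in \eqref{eq:full} also $k<M$. Put $p=M-A$ and $k_l=A+l-1$ for $l\in[1:p]$.

\emph{Step 1: Aligned copies.} Let $X^{(0)}=X$. For each $l\in[1:p]$, draw $X^{(l)}$ from the conditional law of $X$ given $(\tilde L,V_{k_l})$, conditionally independently of everything else. Then $(X^{(l)},\tilde L)$ has the law of $(X,\tilde L)$, and $X^{(l)}$ has the same value of $V_{k_l}$ as $X$. Write $X^{(<l)}=(X^{(0)},\dots,X^{(l-1)})$ and
\begin{equation}
J_l=I\big(X^{(l)};X^{(<l)}\mid V_{k_l}\big).
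\end{equation}
Because $V_{k_l}$ is a function of $X^{(0)}$, every function $F$ of $\tilde L$ satisfies
\begin{equation}
I\big(X^{(l)};F\mid X^{(<l)}\big)=I\big(X^{(l)};F,X^{(<l)}\mid V_{k_l}\big)-J_l\ \ge\ I(X;F\mid V_{k_l})-J_l.\label{eq:copy}
\end{equation}
For $F=\tilde L$ equality holds, by the conditional independence in the construction. We will show that all $J_l$ are negligible.

\emph{Step 2: An upper bound on the dependence.} Let $\rho_l(n)$ be as in Lemma \ref{lem:ai}. The vectors $X^{(l)}(n)$ and $X^{(0)}(n)$ lie in the same quantization cube, so
\begin{equation}
\rho_l(n)\le\big\|X^{(l)}(n)-X^{(0)}(n)\big\|\le\sqrt{2M}\,2^{s_{k_l}(n)-\Lambda}.\label{eq:ball}
\end{equation}
Let $r_l(n)$ be the smallest nonnegative integer with $\rho_l(n)\le\sqrt{2M}\,2^{r_l(n)-\Lambda}$. Then $r_l\le s_{k_l}$. If $r_l(n)>0$, minimality gives $P\rho_l(n)^2\ge(M/2)4^{r_l(n)}$. As $M\ge2$, we always have $\log^+(P\rho_l(n)^2)\ge2r_l(n)$. Define
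\begin{equation}
g_l=\sigma_{k_l}-\E|r_l|\ge0,\qquad e_l=A\sigma_{k_l}-I(X;\tilde L\mid V_{k_l}).
\end{equation}
Lemma \ref{lem:res} and $H(S)\lesssim0$ show that $e_l\gtrsim0$. The chain rule, the equality case of \eqref{eq:copy}, and Lemma \ref{lem:ai} give
\begin{equation}
\sum_l\big(A\sigma_{k_l}-e_l-J_l\big)=I\big(X^{(1)},\dots,X^{(p)};\tilde L\mid X^{(0)}\big)\gtrsim A\sum_l\E|r_l|.
\end{equation}
Rearranging,
\begin{equation}
\sum_l(e_l+J_l)\lesssim A\sum_lg_l.\label{eq:up}
\end{equation}

\emph{Step 3: A lower bound on the dependence.} Suppose $X^{(<l)}$ and $r_l$ are given, and abbreviate $s=s_{k_l}(n)$ and $r=r_l(n)$. The point $X^{(l)}(n)$ lies in the ball described by \eqref{eq:ball}. It also lies within $\sqrt{2M}\,2^{r-\Lambda}$ of a known affine space through the center of that ball, of real dimension at most $2(l-1)$. The part of this space inside the ball is covered by $O(4^{(l-1)(s-r)})$ balls of radius $2^{r-\Lambda}$. Each of these, enlarged by $\sqrt{2M}\,2^{r-\Lambda}$, meets $O(1)$ cubes of side $2^{r-\Lambda}$. With (F1) this shows
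\begin{equation}
H\big(r_l,[X^{(l)}]_{r_l}\mid X^{(<l)}\big)\lesssim(l-1)g_l.\label{eq:count}
\end{equation}
Therefore
\begin{align}
J_l&\ge I\big(r_l,X^{(l)};X^{(<l)}\mid V_{k_l}\big)-H(r_l)\notag\\
&\gtrsim H\big(r_l,[X^{(l)}]_{r_l}\mid V_{k_l}\big)-H\big(r_l,[X^{(l)}]_{r_l}\mid X^{(<l)}\big)\label{eq:low1}\\
&\gtrsim(k_l+\epsilon)g_l-(l-1)g_l=(A+\epsilon)g_l.\label{eq:low}
\end{align}
Step \eqref{eq:low1} uses data processing and (F1). Step \eqref{eq:low} uses \eqref{eq:count} together with \eqref{eq:dense}, which applies to $X^{(l)}$ because it has the law of $X$.

\emph{Step 4: Conclusion.} From \eqref{eq:up}, \eqref{eq:low} and $e_l\gtrsim0$ we get $\epsilon\sum_lg_l\lesssim0$. Since $\epsilon$ is fixed, $\sum_lg_l\lesssim0$. Substituting back into \eqref{eq:up} gives $e_l\lesssim0$ and $J_l\lesssim0$ for every $l$. The first of these is \eqref{eq:full}. The second, with \eqref{eq:copy} for $F=Q$, gives
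\begin{equation}
H(Q\mid X)\ge\sum_lI\big(X^{(l)};Q\mid X^{(<l)}\big)\gtrsim\sum_lI(X;Q\mid V_{k_l}),
\end{equation}
which is \eqref{eq:cost}.
\end{proof}

The last lemma turns these inequalities into an outer bound that serves both theorems.

\begin{lemma}\label{lem:outer}
Let $R_u(P)/\log P\to d_u$. Suppose that for every large $P$ there are codebooks of these rates and discrete random variables $S$ and $T=(T_1,\dots,T_K)$, with $T_j$ a function of $(L_j,S)$, such that
\begin{equation}
H(S)\lesssim0,\quad H(W\mid T)\lesssim0,\quad H(T_j)\lesssim c_jN\log P,\quad H(T)\lesssim c_0N\log P.\label{eq:hyp}
\end{equation}
Then $d\in\mathcal P(c_0;c_1,\dots,c_K)$.
\end{lemma}
\begin{proof}
Let $\mathbf s=(s_1,\dots,s_M)$ and $w_{jk}=1+(k-A_j)^+$. For $k\in[1:M]$ define the nonnegative numbers
\begin{equation}
\lambda_k=\sigma_{k-1}-\sigma_k,\quad x_{jk}=I(V_k;T_j\mid V_{k-1}),\quad y_{uk}=H\big([X_u]_{s_k}\mid\mathbf s\big)-H\big([X_u]_{s_{k-1}}\mid\mathbf s\big).
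\end{equation}
They satisfy $\sum_k\lambda_k=2\Lambda N\le N\log P$.

\emph{Users.} By (F2), $y_{uk}\le M_u\lambda_k$. The users are independent, so
\begin{equation}
0\le\sum_uH\big([X_u]_{s_k}\mid\mathbf s\big)-H\big([X]_{s_k}\mid\mathbf s\big)\le\sum_uH(X_u\mid\mathbf s)-H(X\mid\mathbf s)\le H(\mathbf s).
\end{equation}
Also $H(V_k)$ differs from $H([X]_{s_k}\mid\mathbf s)$ by at most $H(\mathbf s)\lesssim0$. Consequently
\begin{equation}
H(V_k\mid V_{k-1})\lesssim\sum_uy_{uk}\lesssim H(V_k\mid V_{k-1}).\label{eq:ysum}
\end{equation}
Next, independence of the users and Lemma \ref{lem:res}, applied to all relays together with the cut $0$, give
\begin{equation}
H\big(W_u\mid[X_u]_0\big)=H\big(W_u\mid[X]_0\big)\le H(W\mid T)+H(S)+I\big(X;L_1,\dots,L_K\mid[X]_0\big)\lesssim0.
\end{equation}
With (F1) and (F3), it follows that $NR_u\lesssim H([X_u]_0)\lesssim\sum_ky_{uk}$.

\emph{One relay.} If $k\le A_j$, then \eqref{eq:slope} gives $x_{jk}\le H(V_k\mid V_{k-1})\le(A_j+\epsilon)\lambda_k$. If $k>A_j$, then with $\tilde L_j=(L_j,S)$, Lemma \ref{lem:res} and \eqref{eq:full} give
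\begin{equation}
x_{jk}\le I(V_k;\tilde L_j\mid V_{k-1})=I(X;\tilde L_j\mid V_{k-1})-I(X;\tilde L_j\mid V_k)\lesssim A_j\lambda_k.
\end{equation}
By the chain rule,
\begin{equation}
I(X;T_j\mid V_i)=\sum_{k>i}x_{jk}+I(X;T_j\mid V_M),\label{eq:tail}
\end{equation}
where the last term is nonnegative and, by Lemma \ref{lem:res}, $\lesssim0$. Inserting \eqref{eq:tail} in \eqref{eq:cost}, and using $I(X;T_j)\ge I(X;T_j\mid V_0)$, we obtain
\begin{equation}
H(T_j\mid X)\gtrsim\sum_k(w_{jk}-1)x_{jk},\qquad H(T_j)\gtrsim\sum_kw_{jk}x_{jk}.\label{eq:one}
\end{equation}

\emph{All relays.} The $L_j$ are independent given $X$. Hence $I(T_j;T_1,\dots,T_{j-1}\mid X)\le2H(S)$, and so $H(T\mid X)\gtrsim\sum_jH(T_j\mid X)$. For $i\in[0:M-1]$ this gives
\begin{equation}
\sum_jI(X;T_j\mid V_i)\gtrsim I(X;T\mid V_i)\gtrsim H(V_M\mid V_i)\gtrsim\sum_{k>i}\sum_uy_{uk},\label{eq:all}
\end{equation}
where the second step uses $H(X\mid T)\le H(W\mid T)\lesssim0$ and the third uses \eqref{eq:ysum}. By \eqref{eq:one} and the last two steps of \eqref{eq:all} with $i=0$, we also have
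\begin{equation}
H(T)=I(X;T)+H(T\mid X)\gtrsim\sum_{u,k}y_{uk}+\sum_{j,k}(w_{jk}-1)x_{jk}.
\end{equation}

\emph{Limit.} Divide $\lambda,x,y$ by $N\log P$. The normalized values are bounded. Take a convergent subsequence as $P\to\infty$, and then another as $\epsilon\to0$. Keeping the same names for the limits and writing $D_k=\sum_uy_{uk}$, we have nonnegative numbers such that, for all $u,j,k,i$,
\begin{gather}
\sum_k\lambda_k\le1,\qquad y_{uk}\le M_u\lambda_k,\qquad d_u\le\sum_ky_{uk},\qquad(k-1)\lambda_k\le D_k\le k\lambda_k,\label{eq:lp1}\\
x_{jk}\le A_j\lambda_k,\qquad\sum_{k\ge i}\sum_jx_{jk}\ge\sum_{k\ge i}D_k,\label{eq:lp2}\\
\sum_kw_{jk}x_{jk}\le c_j,\qquad\sum_kD_k+\sum_{j,k}(w_{jk}-1)x_{jk}\le c_0.\label{eq:lp3}
\end{gather}
Appendix A shows that \eqref{eq:lp1}--\eqref{eq:lp3} imply $d\in\mathcal P(c_0;c_1,\dots,c_K)$.
\end{proof}

\subsection{Converse Proof for Theorem \ref{thm:wired}}\label{sec:conv1}
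Let $S$ be constant and let $T_j$ be the index sent by relay $j$. The link capacities and Fano's inequality give \eqref{eq:hyp} with $c_0=\sum_jc_j$. Lemma \ref{lem:outer} completes the proof.\hfill$\square$

\subsection{Converse Proof for Theorem \ref{thm:wireless}}\label{sec:conv2}
We show that the destination learns about $W$ only through a part of the relay signals that lies above some cut and fits within $B_0$ DoF. Note that $(W,X')$ is independent of $(G_0,Z_0)$.

Draw $X''$ from the conditional law of $X'$ given $(W,L_0)$, conditionally independently of everything else. Then
\begin{equation}
I(X';L_0\mid W)=I(X'';L_0,X'\mid W)=I(X'';X'\mid W)+I(X'';L_0\mid W,X').\label{eq:split}
\end{equation}
Let $\rho(n)=\|X''(n)-X'(n)\|$. Let $r(n)$ be the smallest integer in $[0:\Lambda]$ with $\rho(n)\le2^{r(n)-\Lambda}$, and put $r(n)=\Lambda$ if there is none. Then $\log^+(P\rho(n)^2)\ge2r(n)-2$. Lemma \ref{lem:ai} with $p=1$ and $C=W$ shows that the last term in \eqref{eq:split} is $\gtrsim B_0\,\E|r|$.

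Given $X'$, $r$ and $\lfloor X''\rfloor$, each symbol of $[X'']_r$ has $O(1)$ possible values. By (F1) and (F3), $H(r,[X'']_r\mid X')\lesssim0$. As in \eqref{eq:low1}, this gives $I(X'';X'\mid W)\gtrsim H(r,[X'']_r\mid W)$. Now $(W,X'')$ has the law of $(W,X')$. So by (F4) there is a cut $S$, which is a function of $(W,X')$, such that
\begin{equation}
I(X';L_0\mid W)\gtrsim H(T\mid W)+B_0\,\E|S|,\qquad\text{where }T_j=\big(S,[X_j']_S\big).\label{eq:second}
\end{equation}
Each $T_j$ is a function of $(L_j,S)$. It remains to check \eqref{eq:hyp}.

Facts (F1)--(F3) give $H(S)\lesssim0$ and $H(T_j)\lesssim B_jN\log P$. By Fano's inequality and \eqref{eq:second},
\begin{equation}
H(T)\le H(W)+H(T\mid W)\lesssim I(W;L_0)+I(X';L_0\mid W)=I(X';L_0)\lesssim B_0N\log P,
\end{equation}
where the last step is (F3) together with Lemma \ref{lem:res} at the highest cut. Finally,
\begin{align}
H(W\mid T)&\lesssim I(W;L_0\mid T)=I(X';L_0\mid T)-I(X';L_0\mid W,T)\label{eq:f1}\\
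&\lesssim B_0\,\E|S|-\big(I(X';L_0\mid W)-H(T\mid W)\big)\lesssim0.\label{eq:f2}
\end{align}
Step \eqref{eq:f1} uses Fano's inequality and the Markov chain $(W,T)\leftrightarrow X'\leftrightarrow L_0$. Step \eqref{eq:f2} uses Lemma \ref{lem:res}, the bound $I(T;L_0\mid W)\le H(T\mid W)$, and \eqref{eq:second}. Lemma \ref{lem:outer} now applies with $c_0=B_0$ and $c_j=B_j$.\hfill$\square$

\section{Achievability}\label{sec:ach}
\subsection{Proof of Achievability for Theorem \ref{thm:wired}}\label{sec:ach1}
The scheme combines channel inversion and quantization of channel coefficients, both of which appear in \cite{Kang,Xu1,Xu2}, with a choice of how many streams to activate.

\begin{example}
Let $M=K=2$, $A_j=1$ and $c_j=1$. For two thirds of the time one stream is sent, and the relays take turns in forwarding it. For the remaining third two streams are sent. Each relay then divides its observation by one of its two coefficients, and sends the result and the ratio of the coefficients. Each link carries $\frac13+\frac23=1$ DoF, and the destination obtains $\frac23+\frac23=\frac43$ DoF.
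\end{example}

Fix a schedule $(m,a)$ with $t\ge1$. User $u$ activates $m_u$ antennas. Let $\xi\in\mathbb C^t$ be the vector of active symbols in one channel use, with $|\xi_i|\le1$. Partition $[1:t]$ into sets $\mathcal O_j$ of sizes $a_j$. A relay with $a_j=0$ is silent. Any other relay uses $A_j'=\min(A_j,t)$ of its antennas, and picks a fixed set $\mathcal I_j$ of size $A_j'$ with $\mathcal O_j\subseteq\mathcal I_j\subseteq[1:t]$. Its square channel matrix $H_j$ from the streams in $\mathcal I_j$ is almost surely invertible. Multiplying its observation by $P^{-1/2}H_j^{-1}$, it obtains
\begin{equation}
z_i=\xi_i+\sum_{i'\notin\mathcal I_j}F_{ii'}\xi_{i'}+P^{-1/2}\nu_i,\qquad i\in\mathcal O_j.
\end{equation}
Over all relays these equations read $z=F\xi+P^{-1/2}\nu$, where the law of $(F,\nu)$ depends on neither $P$ nor $\xi$. The determinant of $F$ is a rational function of the channel coefficients. It equals $1$ when every $H_j$ is the identity and all other coefficients vanish, so it is almost surely nonzero.

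Given $\delta>0$, choose $\Omega$ such that $\|F\|,\|F^{-1}\|,\|\nu\|\le\Omega$ with probability at least $1-\delta$. On this event all $z_i$ and $F_{ii'}$ lie in a fixed bounded disc. For each $i\in\mathcal O_j$, relay $j$ quantizes $z_i$ and the $t-A_j'=(t-A_j)^+$ coefficients $F_{ii'}$ to accuracy $P^{-1/2}$ on this disc. It sends an arbitrary point for a value outside the disc. This takes $\ell_j(\log P+O(1))$ bits.

The destination forms $\hat\xi=\hat F^{-1}\hat z$ from the quantized values. On the event above, $\|\hat F^{-1}\|\le2\Omega$ for large $P$, and
\begin{equation}
\hat z-\hat F\xi=(\hat z-z)+(F-\hat F)\xi+P^{-1/2}\nu.
\end{equation}
Hence $\|\hat\xi-\xi\|\le\gamma P^{-1/2}$, for a constant $\gamma$ that depends only on $t$ and $\Omega$.

Let the symbols be uniform on the points of a square grid of spacing $3\gamma P^{-1/2}$ in the unit disc. This constellation carries $\log P-O(1)$ bits. Rounding $\hat\xi$ recovers $\xi$ with probability at least $1-\delta$, and the channel from $\xi$ to the rounded output is memoryless. By Fano's inequality the mutual information between the symbols of user $u$ and this output is at least $(1-\delta)m_u\log P-O(1)$. Independent random outer codes achieve these rates simultaneously \cite{NIT}.

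Finally, share time among the schedules according to the distribution in the definition of $\mathcal P$, and leave a fraction $\delta$ of the time idle to absorb the $O(1)$ fronthaul overhead. Letting $\delta\to0$ slowly as $P\to\infty$ achieves every point of the region.\hfill$\square$

\subsection{Proof of Achievability for Theorem \ref{thm:wireless}}\label{sec:ach2}
Take a distribution on schedules that satisfies the constraints of $\mathcal P(B_0;B_1,\dots,B_K)$, and put $c_j=\E\,\ell_j$. The second hop is a fading multiple access channel whose receiver knows its channel. With Gaussian inputs it supports all rates whose sum over each set $\mathcal J$ of relays is below $\E\log\det(I+PG_{0,\mathcal J}G_{0,\mathcal J}^\dagger)$, where $G_{0,\mathcal J}$ consists of the columns of those relays \cite{NIT}. These matrices have full rank almost surely. By Fatou's lemma the expression is at least $\min(B_0,\sum_{j\in\mathcal J}B_j)\log P-o(\log P)$.

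Since $c_j\le B_j$ and $\sum_jc_j\le B_0$, the rates $(1-\delta)c_j\log P$ are supported for every $\delta>0$ and all large $P$. The relays run the scheme of Section \ref{sec:ach1}, and send the indices of each block over the second hop during the next block. The loss from this delay vanishes as the number of blocks grows. Letting $\delta\to0$ completes the proof.\hfill$\square$

\section{Conclusion}\label{sec:con}
We found the DoF region of fast fading two-hop MIMO relay networks with local CSIR, for wired and wireless second hops and for all antenna numbers. The Aligned Images method, applied to one hop at a time, shows that the cost of telling the destination about the channel cannot be removed by any code. With single-antenna relays this cost reduces the cut-set value $K$ to about $\sqrt K$. Additional antennas at a relay lower the cost, because they let it eliminate streams before forwarding.

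Our results assume that the channel changes with every use and that all links are of comparable strength. Over a longer coherence interval one description of the channel serves several symbols, and the optimal tradeoff is not determined here. Unequal link strengths also remain open, as does the exact DoF value for two or more relay layers, where Corollary \ref{cor:deep} gives only an upper bound.

\section*{Appendix A}
We show that \eqref{eq:lp1}--\eqref{eq:lp3} imply $d\in\mathcal P(c_0;c_1,\dots,c_K)$. Keep $\lambda$ and $y$ fixed. Among all $x\ge0$ that satisfy \eqref{eq:lp2} and \eqref{eq:lp3}, choose one that minimizes $\sum_{j,k}kx_{jk}$. We claim that the surplus $\beta_k=\sum_jx_{jk}-D_k$ is zero for every $k$.

Suppose not, and let $k$ be the largest index with $\beta_k\ne0$. The tail inequalities in \eqref{eq:lp2} force $\beta_k>0$. If no smaller index has a negative surplus, we can slightly decrease a positive $x_{jk}$, which contradicts minimality. Otherwise let $i<k$ be the largest index with $\beta_i<0$, and let $\mathcal J=\{j:x_{jk}>0\}$. Then
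\begin{equation}
\lambda_k\sum_{j\in\mathcal J}A_j\ge\sum_jx_{jk}>D_k\ge(k-1)\lambda_k,
\end{equation}
so $\sum_{j\in\mathcal J}A_j>k-1\ge i$. It follows that
\begin{equation}
\sum_{j\in\mathcal J}x_{ji}<D_i\le i\lambda_i\le\lambda_i\sum_{j\in\mathcal J}A_j,
\end{equation}
and hence $x_{ji}<A_j\lambda_i$ for some $j\in\mathcal J$. Move a small amount from $x_{jk}$ to $x_{ji}$. The only tail sums that change start in $[i+1:k]$, and these have slack at least $\beta_k$. The constraints \eqref{eq:lp3} are preserved because $w_{ji}\le w_{jk}$. The objective decreases, which is again a contradiction. This proves the claim.

For each $k$ with $\lambda_k>0$, the vector $\big((y_{uk})_u,(x_{jk})_j\big)/\lambda_k$ therefore lies in the polytope
\begin{equation}
\Big\{(m,a):\ 0\le m_u\le M_u,\ \ 0\le a_j\le A_j,\ \ \sum_um_u=\sum_ja_j\le k\Big\}.
\end{equation}
This is the set of circulations in a three-node network with integer capacities, so its vertices are integral \cite{Schrijver}. They are schedules with $t\le k$, for which $\ell_j\le w_{jk}a_j$. Write the vector as a mixture of these schedules, and give that mixture probability $\lambda_k$. Give the remaining probability to the empty schedule. Then $\E\,m_u=\sum_ky_{uk}\ge d_u$ and $\E\,\ell_j\le\sum_kw_{jk}x_{jk}\le c_j$. Since $\sum_kD_k=\sum_{j,k}x_{jk}$, the second inequality in \eqref{eq:lp3} gives $\sum_j\E\,\ell_j\le c_0$.\hfill$\square$

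\section*{Appendix B}
\emph{Proof of Corollary \ref{cor:sym}.} Let $D=\sum_ud_u$. The function $\psi_A$ is increasing and convex, and the total load of a schedule is $\psi_A(t)$. If $d\in\mathcal D$, then $d_u\le M_u$ and $D\le\E\,t\le KA$. Jensen's inequality gives $\psi_A(D)\le\E\,\psi_A(t)\le C$.

Conversely, suppose $d$ satisfies these bounds. The polytope given by $0\le m_u\le M_u$ and $\lfloor D\rfloor\le\sum_um_u\le\lceil D\rceil$ has integral vertices. So $d$ is the mean of a random integer vector $m$ whose sum $t$ lies in $\{\lfloor D\rfloor,\lceil D\rceil\}$, and $t\le KA$. Complete $m$ to a schedule in any way, and permute the relays uniformly at random. Then $\E\,\ell_j=\psi_A(D)/K\le C/K$ for every $j$, which meets all the constraints.\hfill$\square$

\medskip
\emph{Proof of Corollary \ref{cor:deep}.} Merge all nodes before the given layer into one source, and all nodes after it into one destination. This cannot reduce the sum rate. The channels and noises of the other hops become randomness that is independent of the messages and of the two remaining hops. By Markov's inequality, it can be fixed at a value for which the error probability and all average powers increase by at most a constant factor. The converse uses the power constraint only through (F3), which such a factor does not affect. Corollary \ref{cor:sym} with $A=B=1$ then bounds the sum-DoF value by $\varphi(\min(K,B_0))\le\varphi(K)$.\hfill$\square$

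\end{document}
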